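# The greedy server beyond the uniform circle: smooth counterexamples and stability on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A greedy server always travels to the nearest waiting customer. Rolla and Sidoravicius proved that, for uniform arrivals on a circle, it is stable at every speed when the load is less than one. We show that this fails for general arrival distributions. In every dimension there is a $C^\infty$ arrival density for which, at any positive load, the queue of a sufficiently slow server grows linearly almost surely. In the other direction, we prove that load less than one is necessary and sufficient on every finite network, at every speed and for every service law of finite mean, if the arrival distribution is doubling on each edge. On the circle, the load condition therefore suffices for all real-analytic densities but not for all smooth ones.

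## 1. Introduction

### The problem

Customers arrive in a compact metric space $X$ as a Poisson process of rate $\lambda$, at independent locations with law $m$. Service times are independent of the arrivals and are i.i.d. copies of a variable $\sigma>0$ with finite mean $b$.

After each service, the server selects the nearest waiting customer, travels there at speed $v$ ignoring new arrivals, and serves that customer. If nobody is waiting, it stays where it is until the next arrival. Ties have probability zero in all our settings. The system starts empty, and $Q(t)$ is the number of customers present at time $t$.

The system is *stable* if the expected length of a busy period is bounded, uniformly in the server's initial position. The *load* is $\rho=\lambda b$. We study the following question.

> For which $X$ and $m$ does $\rho<1$ imply stability at every speed? Does it always do so?

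The usual heuristic says that it always does: when many customers wait, the nearest one is close, so travel time becomes negligible. Foss [5, §3.1] gives this heuristic for the circle; see also the survey [11].

### Previous results

* Comparison with an M/G/1 queue gives stability in light traffic, that is, when $\lambda(b+\operatorname{diam}(X)/v)<1$. This regime is studied by Kroese and Schmidt [9].
* For greedy systems with finitely many stations, stability was proved by Schassberger [13] and by Foss and Last [6].
* On continuous spaces, stability is known for other policies. These include the gated greedy policy on convex regions (Altman and Levy [2]) and non-greedy routing (Kroese and Schmidt [8], Altman and Foss [1]).
* For the greedy rule itself on a continuous space, the best result is that of Rolla and Sidoravicius [12], which proves a conjecture of Coffman and Gilbert [4]. It gives stability for $\rho<1$ and all $v>0$ when $X$ is a circle, $m$ is uniform, and $\sigma$ is exponential, geometric or deterministic. They remark that their method extends to service times with an exponential moment.

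In two dimensions the rule is the nearest-neighbour policy for the dynamic travelling repairman problem, and it has been studied by simulation [3, 14]. To our knowledge, no unstable example with $\rho<1$ was known. Nor was stability at all speeds known for a non-uniform density or a branching network.

### New results

**Theorem A.** Let $X$ be $[0,1]^d$ or $\mathbb R^d/\mathbb Z^d$, with $d\ge1$ and the Euclidean distance.

1. There is a $C^\infty$ probability density $f$ on $X$ with the following property. For every $\lambda>0$ and every service law there is $v_0>0$ such that, for all $v\le v_0$,
$$\liminf_{t\to\infty}Q(t)/t>0\quad\text{almost surely.}$$
Such densities are $L^1$-dense among all probability densities.
2. Fix $\lambda$, the service law and $\varepsilon>0$. For every sufficiently small $v$ there is a $C^\infty$ density for which $\liminf Q(t)/t\ge(1-\varepsilon)\lambda$ almost surely.

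Thus no condition on the load alone guarantees stability. The throughput can be an arbitrarily small fraction of the arrival rate.

A *network* is a finite connected graph whose edges are intervals of positive length, with the shortest-path distance. Loops are allowed. Call $m$ *edgewise doubling* if it has no atoms and there is $\Gamma\ge1$ such that
$$m(J)\le\Gamma\, m(J')$$
whenever $J,J'$ are adjacent intervals of equal length in the same edge. Edges of mass zero are allowed.

**Theorem B.** Let $X$ be a network and let $m$ be edgewise doubling. For every $v>0$ and every service law of finite mean, the greedy server is stable if and only if $\rho<1$.

This contains the theorem of [12]. It covers intervals, trees and graphs with cycles, every density bounded away from $0$ and $\infty$, and heavy-tailed service times.

It also covers real-analytic densities. Such a density is comparable on each closed edge to the modulus of a polynomial. That modulus is doubling, by rescaling and the equivalence of norms on polynomials of bounded degree. We obtain the following.

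**Corollary.** On the circle or the interval, $\rho<1$ implies stability at every speed for every real-analytic arrival density, but not for every $C^\infty$ density.

The densities in Theorem A vanish on some open sets. We do not settle the case of uniform arrivals on a cube or torus of dimension $d\ge2$.

### Method

The key idea comes from [12] and from Foss, Rolla and Sidoravicius [7]. One reveals only what the server needs for its next decision, and describes the remaining customers by the *age* of each location, the time since it was last inspected.

Section 1.4 of [12] identifies a danger. The server may spend so long in a small, old region that the space behind it refills, and it turns back. On the uniform circle this does not destroy stability. For Theorem A we arrange that it happens at infinitely many scales, each scale holding the server long enough for the next one to become old.

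For Theorem B we use the full age profile. A first-moment estimate and a compactness argument replace the block construction and the Lyapunov functional of [12].

## 2. Proof of Theorem A

Fix $\lambda$ and the law of $\sigma$.

### 2.1 Traps

Let $s_k=(k+5)^{-2}$ for $k\ge0$. Then $1<s_{k-1}/s_k\le36/25$ and $\sum_k s_k<1/4$. Given $D>0$, place points $x_0,x_1,\dots$ in order on a line, with
$$|x_{4k+i+1}-x_{4k+i}|=(10+i)s_kD,\qquad k\ge0,\quad i=0,1,2,3.$$
The *cell* $I_j$ is the closed ball with centre $x_j$ and radius $s_{\lfloor j/4\rfloor}D/10$. Write
$$U_j=I_0\cup\dots\cup I_j,\qquad \lambda_j=\lambda m(I_j),\qquad T=D/v .$$
The union of all the cells has diameter less than $12D$. We call it a *trap* if two conditions hold:

* $m$ gives no mass to the *guard ball* $B(x_0,25D)$ outside the cells;
* for some $\theta\in[\lambda,2\lambda]$,
$$\lambda_0,\lambda_1\ge T^{-1/2},\qquad \lambda_j=\theta\,2^{-\lfloor j/4\rfloor}/T\quad(j\ge2).\tag{1}$$

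Outside the guard ball, $m$ is arbitrary.

The positions of the server and the customers, observed at the starts of services, form a Markov chain. In this section a *state* is a state of this chain with no customer in the guard ball outside the cells.

**Proposition 1.** There is $T_0$, depending only on $\lambda$ and the service law, such that every trap with $T\ge T_0$ has the following property. For some $p>0$, from every state in which a service starts in $U_1$, the server remains in the trap forever, without idling, with probability at least $p$.

We first record the routing rules. Suppose a service has just ended in $I_i$.

* **(R1)** If $I_i$ is nonempty, the next customer is in $I_i$.
* **(R2)** If $j>i$ and $I_j$ is nonempty, the next customer is in $U_j$.
* **(R3)** If $4\nmid i$, $I_i$ is empty and $I_{i-1}$ is nonempty, the next customer is in $I_{i-1}$.
* **(R4)** Suppose $4\mid i$ and $I_i$ is empty. If $I_{i+1}$ is nonempty, the next customer is there. Otherwise, if $i>0$ and $I_{i-1}$ is nonempty, the next customer is in $I_{i-1}$.

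To check these, let $y\in I_i$. Customers outside the guard ball are farther from $y$ than every cell, and $I_i$ is closer than every other cell. The cells on each side of $I_i$ are ordered in distance from $y$ by their indices. Indeed, beyond a neighbouring centre the distance from $y$ grows along the axis at rate at least $1/2$, and each gap is at least $100$ times the radii at its ends.

It remains to compare the two sides. Use the unit $s_kD$, where $k=\lfloor i/4\rfloor$. Distances from $y$ to points of $I_{i-1},I_{i+1},I_{i+2}$ differ from the corresponding distances between centres by less than $1/4$. If $4\nmid i$, the gap on the left of $x_i$ is shorter by $1$ than the gap on its right. If $i=4k>0$, the distances from $x_i$ to $x_{i+1},x_{i-1},x_{i+2}$ are respectively $10$, a number in $[13,19]$, and $21$. The rules follow.

### 2.2 Ages and holding times

Here it is convenient to measure age by counting services. Put
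$$K_k=2^k\lceil T^2\rceil .$$
For large $T$ and all $j\le4k+3$, the probability that $I_j$ receives an arrival during one service is
$$1-\mathbb E e^{-\lambda_j\sigma}\ge(1-\mathbb Ee^{-\sigma})\min(\lambda_j,1)\ge 2/K_k .$$
The first inequality holds by concavity. These events are independent for successive services, so Chernoff's bound gives the following refill estimate.

**(F)** Let $j\le4k+3$. Counting from any stopping time at which a service starts, and conditionally on the past, $I_j$ receives at least $n$ arrivals during the next $nK_k$ services, except with probability at most $e^{-n/4}$.

A *visit to $U_j$* begins at the start of a service in $U_j$. It ends at the first service completion at which the server does not select a waiting customer in $U_j$. Its *length* is its number of services, possibly infinite.

Write $\mathsf H_j(n,h,\varepsilon)$ for the following statement:

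> From every state in which a service starts in $I_j$ and $I_j$ contains at least $n$ customers, the visit to $U_j$ beginning then has length at least $h$ with probability at least $1-\varepsilon$.

Nothing is assumed about the other cells. The statement stays true if $n$ or $\varepsilon$ is increased, or $h$ is decreased.

The first lemma says that a cell which sends the server back can both reduce the failure probability and multiply the holding time.

**Lemma 2.** Let $4\nmid j$, $j\le4k+3$ and $K=K_k$. Let $n,r,M$ be positive integers and let $h\ge nK^{2r}$. Then
$$\mathsf H_{j-1}(n,h,\varepsilon)\ \Longrightarrow\ \mathsf H_j\big(nK^{2r},\,Mh,\,M(\varepsilon^r+3re^{-n/4})\big).$$

*Proof.* For $1\le s\le r$, a *round of rank $s$* begins with a service in $I_j$, with at least $nK^{2s-1}$ customers there. By (R1), its first $nK^{2s-1}$ services take place in $I_j$. Declare an error if

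(i) $I_{j-1}$ receives fewer than $nK^{2s-2}$ arrivals during these services.

Without this error, the server moves to $I_{j-1}$ after emptying $I_j$, by (R3). It then makes a visit to $U_{j-1}$ of length at least $nK^{2s-2}$, and the round ends when that visit ends. Call the visit *long* if its length is at least $h$. By hypothesis this has conditional probability at least $1-\varepsilon$. Also declare an error if

(ii) $s\ge2$ and $I_j$ receives fewer than $nK^{2s-3}$ arrivals during the first $nK^{2s-2}$ services of the visit, or

(iii) the visit is long and $I_j$ receives fewer than $nK^{2r-1}$ arrivals during its first $nK^{2r}$ services.

By (F), the probability of an error in a round is at most $3e^{-n/4}$. If a round never ends, the visit to $U_j$ is infinite, and we count this as success.

Consider a round that ends without error. If its visit was long, (R2) brings the server back to $I_j$ for a round of rank $r$. If its visit was short and $s\ge2$, (R2) brings it back for a round of rank $s-1$.

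Let $q_s$ be the supremum, over starting states of rank $s$, of the probability that an error occurs or the ranks run out before an error-free round with a long visit is completed. With $q_0=1$,
$$q_s\le3e^{-n/4}+\varepsilon q_{s-1}.$$
Hence $q_r\le\varepsilon^r+3re^{-n/4}$. Each error-free round with a long visit restores the rank to $r$. A union bound over $M$ repetitions proves the lemma. ∎

The gaps must shrink somewhere, since the trap has finite length. At those places the server prefers to move right. The next lemma shows that it can still cross to the left, with a probability bounded below independently of the queue lengths.

**Lemma 3.** There is $c\in(0,1/2]$, depending only on $\lambda$ and the service law, such that for $k\ge1$ and $n\ge6$,
$$\mathsf H_{4k-1}(n,h,1/2)\ \Longrightarrow\ \mathsf H_{4k+1}(nK_k,\,h,\,1-c3^{-k}).$$

*Proof.* Write $I=I_{4k}$ and $I'=I_{4k+1}$. Both have arrival rate $\mu=\theta2^{-k}/T\le\lambda$. A trip between them takes time between $9s_kT$ and $11s_kT$. So $\mu$ times the trip time lies in $[9\lambda2^{-k}s_k,\ \lambda]$.

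The first $nK_k$ services take place in $I'$. By (F), with probability at least $1-2e^{-n/4}\ge1/2$, both $I$ and $I_{4k-1}$ receive at least $n$ arrivals during them. Condition on any history up to the end of these services for which this happens.

By (R1), (R3) and (R4), the server now empties $I'$ and $I$ alternately, until both are empty at a service completion. Since $I$ is nonempty, the alternation cannot end before $I$ has been visited.

An *excursion* is a period of this alternation that starts when the server leaves $I$ for $I'$ and ends when $I'$ has been emptied. At its start $I$ is empty. For $i=0,1$, let $E_l^i$ be the event that the $l$-th excursion occurs and ends, and that $I$ receives exactly $i$ arrivals during it. The alternation ends in $I'$ if and only if one of the disjoint events $E_l^0$ occurs.

Given the past, the duration $t$ of an excursion depends only on the service times and the arrivals in $I'$. It is therefore independent of the arrivals in $I$. Comparing the Poisson probabilities $\mu te^{-\mu t}$ and $e^{-\mu t}$ gives
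$$\mathbb P(E_l^1)\ge 9\lambda2^{-k}s_k\,\mathbb P(E_l^0).$$

After $E_l^1$, the server returns to $I$ to serve its single customer. With conditional probability at least $e^{-2\lambda}\mathbb Ee^{-2\lambda\sigma}$, nobody arrives in $I\cup I'$ during that trip and service. The alternation then ends in $I$ after exactly $l$ excursions. These outcomes are disjoint for different $l$, so
$$\mathbb P(\text{ends in }I)\ge\kappa\,\mathbb P(\text{ends in }I'),\qquad \kappa=c_12^{-k}s_k,$$
for a constant $c_1\in(0,1]$.

Thus with probability at least $\kappa/2$ the alternation either never ends or ends in $I$. In the second case (R4) sends the server to $I_{4k-1}$, which holds at least $n$ customers, and the hypothesis applies. The total probability of success is at least $\kappa/8\ge c3^{-k}$. ∎

### 2.3 Proof of Proposition 1

Define
$$N_k=2^{4^k\lceil T^{1/4}\rceil},\qquad r_k=\Big\lfloor\frac{\log N_k}{2\log K_k}\Big\rfloor ,$$
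so that $N_{k+1}=N_k^4$. Since $\log K_k=O(k+\log T)$, we have
$$\frac{3^{-k}r_k}{\log K_k}\ \ge\ c'\,\frac{(4/3)^kT^{1/4}}{(k+\log T)^2}\longrightarrow\infty\qquad(T\to\infty),$$
uniformly in $k$. So for large $T$ and all $k$, the numbers $N=N_k$, $K=K_k$, $r=r_k$ satisfy $r\ge1$ and
$$K^{2r}\le N\le K^{4r},\qquad 3re^{-N/4}\le N^{-20},\qquad(1-c3^{-k})^r+3re^{-N/4}\le K^{-80}.\tag{2}$$

We prove by induction on $k\ge0$ that
$$\mathsf H_{4k+1}(N_k^2,\,N_k^5,\,1-c3^{-k}).\tag{3}$$

*Base case.* Start with at least $N_0^2\ge N_0K_0$ customers in $I_1$. By (F), $I_0$ receives an arrival before $I_1$ is emptied, except with probability at most $e^{-N_0/4}$. The server then alternates between $I_1$ and $I_0$ at least as long as, during each trip between them, the cell just left receives an arrival.

Each trip takes time at least $9s_0T>T/3$. By (1), the probability that the visit has length less than $N_0^5$ is at most
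$$e^{-N_0/4}+N_0^5e^{-\sqrt T/3},$$
which is at most $1/2$ for large $T$. This proves (3) for $k=0$.

*Inductive step.* Assume (3) for $k$. Lemma 2 with $M=1$, together with (2), gives
$$\mathsf H_{4k+2}(N^3,N^5,K^{-80}).$$
Apply Lemma 2 again, with the same $r$ and with $M=N^{15}$. By (2), the resulting failure probability is at most
$$N^{15}(K^{-80r}+N^{-20})\le2N^{-5}\le N^{-4}.$$
We obtain $\mathsf H_{4k+3}(N^4,N^{20},N^{-4})$, that is,
$$\mathsf H_{4k+3}(N_{k+1},\,N_{k+1}^5,\,1/N_{k+1}).\tag{4}$$
Since $K_{k+1}\le N_{k+1}$, Lemma 3 now gives (3) for $k+1$. Hence (3) and (4) hold for all $k$.

*Confinement.* For $k\ge1$, say that *stage $k$* begins when a service starts in $I_{4k-1}$ with at least $N_k$ customers there. By (4) and (F), except with probability at most $1/N_k+e^{-N_{k+1}/4}$, both of the following then happen:

* the visit to $U_{4k-1}$ has length at least $N_k^5\ge N_{k+1}K_k$;
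* $I_{4k+3}$ receives at least $N_{k+1}$ arrivals during that visit.

In that case (R2) keeps the server in $U_{4k+2}$, without idling, either forever or until it enters $I_{4k+3}$ and stage $k+1$ begins. For large $T$, the exceptional probabilities sum to at most $1/2$.

Finally, during any service in $U_1$, the cell $I_3$ receives at least $N_1$ arrivals with a fixed probability $p_1>0$. By (R2), the server then either stays in $U_2$ forever without idling or reaches stage $1$. The proposition follows with $p=p_1/2$. ∎

### 2.4 Construction of the densities

Consider a trap with $T\ge T_0$, and let $G$ be the event that all but finitely many services take place in it. Whenever a service starts in $U_1$, the conditional probability of $G$ is at least $p$. Lévy's zero–one law therefore gives:

**(D)** Almost surely, either only finitely many customers in $U_1$ are served, or only finitely many customers outside the trap are served.

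*Proof of Theorem A(1).* Let $f_1$ be a smooth probability density vanishing on a small ball. Such densities are $L^1$-dense.

For $l\ge l_0$, put $D_l=l^{-2}$ and $T_l=2^lD_l$. Since $\sum D_l<\infty$, for large $l_0$ we can place disjoint guard balls of radii $25D_l$ inside the ball where $f_1$ vanishes. In the $l$-th guard ball build the cells with $D=D_l$, and give them masses
$$m(I_0)=m(I_1)=T_l^{-1/3},\qquad m(I_j)=2^{-\lfloor j/4\rfloor}/T_l\quad(j\ge2).$$
The total $w$ of these masses, over all $l\ge l_0$, tends to $0$ as $l_0\to\infty$. Spread each mass over its cell using a rescaled copy of one smooth bump function. Let $f$ be the sum of these bumps and $(1-w)f_1$.

A bump of mass $u$ and radius $\delta\le1$ has $C^n$ norm $O(u\delta^{-d-n})$. The masses decay exponentially in $l$ and $j$, while the radii decay only polynomially. So the series converges in every $C^n$, and $f$ is smooth. Also $\|f-f_1\|_1\le2w$. The construction does not involve $\lambda$, $\sigma$ or $v$.

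Given a small $v$, choose $l$ with $2^{-l-1}<v\le2^{-l}$. Then $T=D_l/v\in[T_l,2T_l)$. For large $l$ we have $T\ge T_0$, and the $l$-th family of cells satisfies (1) with $\theta=\lambda T/T_l$.

By (D), almost surely one of two fixed sets of positive $m$-measure receives only finitely many services. The strong law for the arrivals gives $\liminf Q(t)/t>0$. ∎

*Proof of Theorem A(2).* Take an integer $M>2/\varepsilon$ and $M$ disjoint guard balls with a common value of $D$. Put $T=D/v$. In each guard ball give $I_j$ mass $2^{-\lfloor j/4\rfloor}/T$ for $j\ge2$. Divide the remaining mass $1-6M/T$ equally among the $2M$ cells of index $0$ or $1$. Use smooth bumps as before.

For small $v$, all $M$ families are traps with $T\ge T_0$. By (D), almost surely at most one of their sets $U_1$ receives infinitely many services. Hence, for small $v$,
$$\liminf Q(t)/t\ge\lambda(1-1/M)(1-6M/T)\ge(1-\varepsilon)\lambda .\qquad∎$$

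## 3. Proof of Theorem B

Rescaling $v$, assume that the network has total length $1$. We identify each edge with a real interval, oriented as convenient.

### 3.1 The age profile

We use a standard consequence of the Mecke formula [10, Theorem 4.1].

**(P)** Consider a Poisson process with finite intensity measure $\nu$, and a measurable function $g$ whose level sets are $\nu$-null. The point $y$ of the process that minimises $g$ has the sub-probability law $e^{-\nu\{g\le g(y)\}}\nu(dy)$. Given $y$, the other points form a Poisson process with intensity $\nu$ restricted to $\{g>g(y)\}$.

This applies to $g=\operatorname{dist}(S,\cdot)$ and $\nu\ll m$, because spheres in a network are finite and $m$ has no atoms.

Let a busy period begin at time $0$, and let $\mathcal N\le\infty$ be the number of customers served in it. *Decision $i$* takes place at the $i$-th service completion, at time $t_i$ and position $S_i$. For $i<\mathcal N$, put $R_i=\operatorname{dist}(S_i,S_{i+1})$, and let $B_i$ be the closed ball of radius $R_i$ about $S_i$. Put $R_{\mathcal N}=0$. Define the ages by
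$$a_1\equiv t_1,\qquad a_{i+1}=a_i\mathbf 1_{X\setminus B_i}+(t_{i+1}-t_i).$$

Given the server's history up to $t_i$, before decision $i$ is made, the waiting customers form a Poisson process with intensity $\lambda a_i\,dm$. This is the representation of [7, 12]. It follows by induction: by (P), the decision leaves a Poisson process outside $B_i$, and independent arrivals are added during the next trip and service.

Thus $(S_i,a_i)$ is a Markov chain. Decision $i$ ends the busy period with conditional probability $e^{-A_i}$, where $A_i=\lambda\int a_i\,dm$.

Every nonempty set $\{a_i\le s\}$ is either $X$ or a union $B_l\cup\dots\cup B_{i-1}$. Consecutive balls intersect, so this set is connected and contains $S_i$.

In this section a *state* is a pair $\zeta=(S,a)$, where $a\ge0$ is bounded and measurable, and its nonempty sublevel sets are connected and contain $S$. Write $A(\zeta)=\lambda\int a\,dm$. Every state has the following property.

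**(V)** If $x_1<x_2<x_3$ lie in the interior of an edge and $S\notin[x_1,x_3]$, then $a(x_2)\ge\min\{a(x_1),a(x_3)\}$.

Otherwise $x_1$ and $x_3$ would separate $x_2$ from $S$ in the set $\{a\le a(x_2)\}$.

### 3.2 Sweeping towards older locations

When the age increases ahead of the server, the server sweeps forward with a probability that does not depend on the number of steps.

**Lemma 4.** Fix an edge of positive mass and $r>0$. There are $c>0$ and numbers $L_K<\infty$, $K\ge1$, with the following property.

Let $y<q$, with $[y-r,q]$ in the interior of the edge. Suppose that at time $0$:

* the server has just selected a customer at $y$, and no other customer waits in $[y-r,y]$;
* the customers in $(y,q]$ form a Poisson process of intensity $\lambda a\,dm$ and total mass at least $L_K$, where $a$ is bounded and nondecreasing.

Then, with probability at least $c$, the next $K$ decisions select customers in $(y,q]$, in increasing order.

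*Proof.* Set $a=0$ on $[y-r,y]$. Represent the present and future customers in $[y-r,q]$, other than the one at $y$, by a Poisson process $\Pi$ of intensity $\lambda\,m(dx)\,dt$ on $\{(x,t):t>-a(x)\}$.

*Step 1: a comparison server.* Define a *sweeper* that uses the same sequence of service times as the greedy server. Let $Y_1=y$ and $u_0=0$, and let $u_1$ be the time at which the service at $y$ ends.

At time $u_j$ the sweeper selects the leftmost waiting customer $Y_{j+1}$ in $(Y_j,q]$. It travels there along the edge and finishes serving at time $u_{j+1}$. It stops after $K$ searches, or earlier if a search finds nobody. Search $j$ inspects the set
$$D_j=\{(x,t):Y_j<x\le Y_{j+1},\ -a(x)<t\le u_j\},$$
with $q$ in place of $Y_{j+1}$ if it finds nobody. By (P), at every stage, given the sweeper's history, $\Pi$ is still Poisson outside the sets inspected so far.

Let $E$ be the event that the sweeper makes $K$ steps, all of length at most $r$. Every subinterval of the edge has positive mass, by doubling. So the subintervals of length $r/2$ have mass at least some $m_*>0$.

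Divide $[y,q]$ into consecutive intervals of length $r/2$ and a remainder. With probability at least
$$c_0=\mathbb E\big[(1-e^{-\lambda m_*\sigma})^{2/r}\big]>0,$$
each full interval receives an arrival during the service at $y$. In that case no step of the sweeper exceeds $r$.

Choose $L_K$ so that a Poisson variable of mean $L_K$ is at least $K$ with probability at least $1-c_0/2$. The sweeper skips no customer that was present at time $0$. Hence $\mathbb P(E)\ge c_0/2$.

*Step 2: when the two servers agree.* On $E$, define
$$V=\bigcup_{i=1}^K\{(x,t):2Y_i-Y_{i+1}\le x\le Y_i,\ -a(x)<t\le u_i\}\ \setminus\ \bigcup_{j=1}^KD_j .$$
Let $Z$ be the intensity mass of $V$.

The ball of radius $Y_{i+1}-Y_i$ about $Y_i$ is the interval $[2Y_i-Y_{i+1},Y_{i+1}]\subset[y-r,q]$. If $\Pi\cap V=\emptyset$, the only customer waiting in this ball at time $u_i$ is $Y_{i+1}$. By induction, the greedy server then follows the sweeper. So the probability we want is at least $\mathbb E[e^{-Z};E]$.

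The set $V$ has no points with $t\le0$. For $t\in(u_{j-1},u_j]$, its section lies to the left of $Y_j$ and is covered by the intervals $[2Y_i-Y_{i+1},Y_i]$ with $i\ge j$. By doubling, the $m$-measure of this section is at most
$$W_j=\max_{i\ge j}\Big(\Gamma\,m([Y_i,Y_{i+1}])-m([Y_j,Y_i])\Big)^+.$$
The maximum runs over the steps that the sweeper makes, and is $0$ if there are none. Thus $W_j$ is defined whenever $Y_j$ exists, whether or not $E$ occurs. On $E$,
$$Z\le\lambda u_1+\lambda\sum_{j=2}^K(u_j-u_{j-1})W_j.\tag{5}$$

*Step 3: the mean of $W_j$.* For $j\ge2$, let
$$\beta_j=\lambda\big(a(Y_j)+u_{j-1}\big)>0 .$$
This is the intensity, relative to $m$, at which $Y_j$ was found.

Condition on the sweeper's history up to $u_j$, before search $j$. Since $a$ is nondecreasing, the rectangle $(Y_j,q]\times(-a(Y_j),u_{j-1}]$ lies in the domain of $\Pi$, and it has not been inspected. In the coordinate $m([Y_j,x])$, its customers form a homogeneous Poisson process of rate $\beta_j$. Extend this process independently to the half-line, and write its points as $p_1<p_2<\cdots$, with $p_0=0$.

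The sweeper skips none of these customers. So if $p_l\le m([Y_j,Y_i])<p_{l+1}$, then $m([Y_j,Y_{i+1}])\le p_{l+1}$. Therefore
$$W_j\le\sum_{l\ge0}\big(\Gamma(p_{l+1}-p_l)-p_l\big)^+.$$
The gap $p_{l+1}-p_l$ is exponential and independent of $p_l$. The conditional mean of $W_j$ is thus at most
$$\frac\Gamma{\beta_j}\sum_{l\ge0}\mathbb Ee^{-\beta_jp_l/\Gamma}
=\frac\Gamma{\beta_j}\sum_{l\ge0}\Big(1+\frac1\Gamma\Big)^{-l}
=\frac{\Gamma(\Gamma+1)}{\beta_j}.\tag{6}$$

*Step 4: summation.* By (P), the conditional density of $Y_j$ at $x$, relative to $m$, equals $\lambda(a(x)+u_{j-1})$ times the conditional probability that search $j-1$ inspects $x$. Each $x$ is inspected by at most one search. Hence
$$\sum_{j\ge2}\mathbb E\big[\beta_j^{-1};\,Y_j\text{ exists}\big]
=\int_{(y,q]}\sum_{j\ge2}\mathbb P(\text{search }j-1\text{ inspects }x)\,m(dx)\le1.\tag{7}$$

Now $u_j-u_{j-1}$ is at most $1/v$ plus the service time at $Y_j$, and that service time is independent of $\beta_j$. Combining (5), (6) and (7) gives
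$$\mathbb E[Z;E]\le C:=\lambda(b+1/v)\big(1+\Gamma(\Gamma+1)\big).$$
By Jensen's inequality,
$$\mathbb E[e^{-Z};E]\ge\mathbb P(E)e^{-C/\mathbb P(E)}\ge\tfrac12c_0\,e^{-2C/c_0}.$$
This bound does not depend on $K$, $y$, $q$ or $a$. ∎

### 3.3 A large backlog gives many services for little travel

Start at a decision in state $\zeta$, and number it $1$. Let $\tau$ be the first $i$ such that either decision $i$ finds the system empty or $R_1+\dots+R_i>2$.

**Proposition 5.** For every $G<\infty$ there is an integer $n_*$ such that $\mathbb E_\zeta[\tau\wedge n_*]\ge G$ whenever $A(\zeta)\ge n_*$.

*Proof.* Suppose not. Then there are states $\zeta^n=(S^n,a^n)$ with $A(\zeta^n)\ge n$ and $\mathbb E_{\zeta^n}[\tau\wedge n]<G$. In particular $\mathbb P_{\zeta^n}(\tau\ge K)\le G/K$ for $n\ge K$. We get a contradiction by finding a subsequence and $c'>0$ such that
$$\liminf_n\mathbb P_{\zeta^n}(\tau\ge K)\ge c'\qquad\text{for every }K.\tag{8}$$

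Put $\nu^n=\lambda a^n\,dm$. Pass to a subsequence along which $S^n\to S$ and $\nu^n(O)$ converges in $[0,\infty]$ for every set $O$ of a countable base.

Let $F$ be the set of points all of whose neighbourhoods have $\nu^n$-mass tending to infinity. It is closed, and it is nonempty by compactness. On $X\setminus F$ the measures $\nu^n$ are locally bounded. Passing to a further subsequence, they converge vaguely there to a locally finite measure $\nu$.

Let $\ell=\operatorname{dist}(S,F)$, and let $B$ be the closed ball of radius $\ell$ about $S$.

*Case 1: $H:=\nu(B\setminus F)<\infty$.* We show that the server can jump straight into a dense cluster.

Fix $K$ and put $\eta=2^{-K}$. For small $\delta\in(0,\eta)$, the compact set
$$C_\delta=\{x:\operatorname{dist}(S,x)\le\ell+2\delta,\ \operatorname{dist}(x,F)\ge\eta\}$$
satisfies $\nu(C_\delta)\le H+1$. So it contains no waiting customer with probability at least $e^{-H-1}-o(1)$.

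With probability tending to one, every open ball of radius $\delta$ centred in $F$ contains at least $K$ customers. To see this, cover $F$ by finitely many balls of radius $\delta/2$ centred in $F$.

Suppose both events occur and $n$ is large. The first customer selected is within $\ell+2\delta$ of $S$ and is not in $C_\delta$. It is therefore within $\eta$ of some $z\in F$.

At each of the next $K-1$ decisions, some customer still waits within $\eta$ of $z$. If the server is at distance $\Delta$ from $z$, its jump is then at most $\Delta+\eta$, so $\Delta+\eta$ at most doubles. These $K-1$ jumps have total length at most $2\eta+4\eta+\dots+2^{K-1}\eta\le1$. The first jump has length at most $1$. Hence (8) holds with $c'=e^{-H-1}$.

*Case 2: $\nu(B\setminus F)=\infty$.* We show that the server can enter a segment to which Lemma 4 applies.

The function $\operatorname{dist}(S,\cdot)$ is piecewise linear with slopes $\pm1$. So $B$ consists of finitely many points and finitely many open segments of edges on which this function is strictly monotone and less than $\ell$. One such segment $(z',z)$, oriented so that the distance increases, has infinite $\nu$-mass. In particular its edge has positive $m$-mass.

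Closed balls about $S$ of radius less than $\ell$ have finite $\nu$-mass. Consequently
$$\nu((q,z))=\infty\qquad\text{for all }q\in(z',z).\tag{9}$$
Moving $z'$ slightly to the right, we may assume that $[z',z)$ lies in the interior of the edge and that $S\notin[z',z]$.

For each fixed $q\in(z',z)$ and all large $n$, we claim:

(a) $\operatorname{dist}(S^n,\cdot)$ is strictly increasing on $[z',q]$;

(b) $a^n$ is nondecreasing on $[z',q]$.

For (a), note that $S^n\notin[z',z]$ for large $n$. On this segment $\operatorname{dist}(S^n,\cdot)$ is then the minimum of two linear functions, of slopes $1$ and $-1$. It converges uniformly to the increasing function $\operatorname{dist}(S,\cdot)$, which gives (a).

If (b) fails for a large $n$, there are $x_1<x_2$ in $[z',q]$ with $a^n(x_1)>a^n(x_2)$. By (V), $a^n$ is then nonincreasing on $[x_2,z)$. For a fixed $q'\in(q,z)$, this gives
$$\nu^n((q',z))\le\frac{\nu^n([q,q'])}{m([q,q'])}.$$
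The right side is bounded in $n$, while the left side tends to infinity by (9). So (b) fails for only finitely many $n$.

Now choose $z'<y_1<y_2<z$ with $\nu((y_1,y_2))>1$, and put $r=y_1-z'$. For large $n$ and $y\in(y_1,y_2)$, the ball about $S^n$ of radius $\operatorname{dist}(S^n,y)$ lies in a fixed closed ball about $S$ of radius less than $\ell$. That ball has $\nu^n$-mass at most some $H<\infty$. By (P), for large $n$ the first customer selected lies in $(y_1,y_2)$ with probability at least $e^{-H}$.

Take $c$ and $L_K$ from Lemma 4, for this edge and this $r$. Given $K$, use (9) to choose $q\in(y_2,z)$ with $\nu((y_2,q))>L_K$.

Let $n$ be large, and condition on the first selected customer $y\in(y_1,y_2)$. By (a) and (P), no other customer waits in $[y-r,y]$. The customers in $(y,q]$ are Poisson with intensity $\nu^n$, of total mass at least $L_K$. By (b), Lemma 4 applies.

On its event the first $K+1$ jumps have total length at most $2$. Hence (8) holds with $c'=ce^{-H}$, which does not depend on $K$. ∎

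### 3.4 Conclusion

Suppose $\rho<1$. Choose $G$ with
$$\rho+\frac{3\lambda}{Gv}<1,$$
and take $n_*$ from Proposition 5.

Divide the decisions of a busy period into consecutive blocks as follows. Let $i$ be the first decision not yet assigned. If $A_i<n_*$, it forms a block by itself, called a *singleton*. Otherwise it starts a *run* of $\tau\wedge n_*$ decisions, with $\tau$ counted from decision $i$.

The distance travelled is at most $1$ in a singleton and at most $3$ in a run. Each singleton ends the busy period with conditional probability at least $e^{-n_*}$. So the expected number of singletons is at most $e^{n_*}$.

Let $M_n=\mathcal N\wedge n$, and let $J_n$ count the runs that start at one of the first $M_n$ decisions. These runs contain at most $M_n+n_*$ decisions in all, and each has conditional expected size at least $G$. Thus $G\,\mathbb EJ_n\le\mathbb EM_n+n_*$, and
$$\mathbb E\sum_{i\le M_n}R_i\le\frac3G(\mathbb EM_n+n_*)+e^{n_*}.$$

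The trip to the first customer has length at most $1$. Wald's identity for the service times therefore gives
$$\mathbb Et_{M_n}\le\Big(b+\frac3{Gv}\Big)\mathbb EM_n+C',$$
where $C'$ depends neither on $n$ nor on the server's initial position.

Every customer served by time $t_{M_n}$, except the first, arrived in $(0,t_{M_n}]$. Optional stopping for the arrival process yields
$$\mathbb EM_n\le1+\lambda\,\mathbb Et_{M_n}\le1+\lambda C'+\Big(\rho+\frac{3\lambda}{Gv}\Big)\mathbb EM_n .$$
So $\mathbb EM_n$ is bounded uniformly in $n$ and in the initial position. The same is then true of $\mathbb E\mathcal N$, and of the expected length of the busy period, which is at most $(b+1/v)\mathbb E\mathcal N$. The system is stable.

Conversely, suppose the busy period has finite expected length. Optional stopping and Wald's identity give
$$\infty>\mathbb E\mathcal N=1+\lambda\,\mathbb Et_{\mathcal N}\ge1+\rho\,\mathbb E\mathcal N,$$
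so $\rho<1$. This proves Theorem B. ∎

## References

1. E. Altman and S. Foss, Polling on a space with general arrival and service time distribution, *Oper. Res. Lett.* 20 (1997), 187–194.
2. E. Altman and H. Levy, Queueing in space, *Adv. Appl. Probab.* 26 (1994), 1095–1116.
3. D. J. Bertsimas and G. van Ryzin, A stochastic and dynamic vehicle routing problem in the Euclidean plane, *Oper. Res.* 39 (1991), 601–615.
4. E. G. Coffman and E. N. Gilbert, Polling and greedy servers on a line, *Queueing Systems* 2 (1987), 115–145.
5. S. Foss, Some open problems related to stability, arXiv:0909.0462.
6. S. Foss and G. Last, Stability of polling systems with exhaustive service policies and state-dependent routing, *Ann. Appl. Probab.* 6 (1996), 116–137; On the stability of greedy polling systems with general service policies, *Probab. Engrg. Inform. Sci.* 12 (1998), 49–68.
7. S. Foss, L. T. Rolla and V. Sidoravicius, Greedy walk on the real line, *Ann. Probab.* 43 (2015), 1399–1418.
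8. D. P. Kroese and V. Schmidt, Single-server queues with spatially distributed arrivals, *Queueing Systems* 17 (1994), 317–345.
9. D. P. Kroese and V. Schmidt, Light-traffic analysis for queues with spatially distributed arrivals, *Math. Oper. Res.* 21 (1996), 135–157.
10. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
11. L. Rojas-Nandayapa, S. Foss and D. P. Kroese, Stability and performance of greedy server systems: a review and open problems, *Queueing Systems* 68 (2011), 221–227.
12. L. T. Rolla and V. Sidoravicius, Stability of the greedy algorithm on the circle, *Comm. Pure Appl. Math.* 70 (2017), 1961–1986.
13. R. Schassberger, Stability of polling networks with state-dependent server routing, *Probab. Engrg. Inform. Sci.* 9 (1995), 539–550.
14. K. W. Stacey and D. P. Kroese, Greedy servers on a torus, *Proceedings of the 2011 Winter Simulation Conference*.
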